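\documentclass[prd,aps,amssymb]{revtex4}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Self-potential of a massive scalar charge in static space-times, uniformly up to the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of the self-potential of a static scalar charge for large field mass $m$ is also an expansion in the acceleration $a$ of the charge. It therefore fails at a horizon, however small the curvature is. We obtain an expansion which holds uniformly up to any regular nondegenerate horizon, to all orders and with a proved remainder estimate, for arbitrary coupling to the scalar curvature. Its first order is a closed local formula in Bessel functions of $m/a$, which reduces to Popov's formula for $a\ll m$. Near an analytic horizon the usual series diverges at a rate fixed by the distance to the horizon, while the new one is exponentially accurate. The self-force changes sign about half a Compton wavelength from the horizon. For arbitrary mass, its behavior at the horizon is expressed exactly through the Hartle--Hawking vacuum polarization.
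\end{abstract}

\maketitle

\section{Introduction}

A charge held at rest in a gravitational field feels its own field, because the geometry distorts that field. For a scalar charge the general expression for the force is due to Quinn \cite{Quinn}, and Detweiler and Whiting showed that it is exerted by a regular part of the field \cite{DW}; see \cite{PPV} for a review. The force depends on the whole space-time and is rarely known explicitly. A notable exception is Wiseman's result that it vanishes for a massless field outside a Schwarzschild black hole \cite{Wiseman}. In static space-times the renormalization can be carried out on a spatial slice \cite{Popov,FZ,CPV,HFT}.

For a field of large mass $m$ the problem becomes local. Rosenthal built a regularization method on this fact and studied the limit in Schwarzschild space-time \cite{Ros}. Popov \cite{Popov} found the leading term of the renormalized self-potential in an arbitrary static space-time. In terms of the four-velocity $u$ and the acceleration $a$ of the charge $q$, his result is
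\begin{equation}\label{old}
\phi_{ren}\simeq\frac{q}{2m}\left[\left(\frac16-\xi\right)R-\frac16R_{uu}+\frac{a^2}{4}\right].
\end{equation}
It has been confirmed in space-times with a long throat \cite{throat}. Besides small curvature, Eq.~(\ref{old}) requires $a\ll m$, and this condition always fails near a nondegenerate horizon. There (\ref{old}) grows without bound, whereas the true $\phi_{ren}$ tends to $qm$, as we shall see. The regime $a\gtrsim m$ has been studied in flat space-time. Iso and Zhang \cite{IZ} evaluated the force on a uniformly accelerated scalar charge and found a term $m^2\ln m$ and a change of sign, and Zayats \cite{Zayats} treated a vector analogue. We know of no corresponding result for a general curved space-time.

Here we construct a large-mass expansion with no restriction on $a/m$. Theorem~\ref{T1} gives it to all orders. Theorem~\ref{T2} gives the local formula which replaces (\ref{old}) and holds both at the horizon and away from it. Theorem~\ref{T3} determines the large-order behavior of the old series and shows that the new one is exponentially accurate. Theorem~\ref{T4} gives the exact behavior at the horizon for any mass.

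The method is to regard the charge as a small ring around the regular axis of the Euclidean section \cite{HH}. We integrate the four-dimensional DeWitt--Schwinger expansion over this ring without expanding in its radius, and we reduce the integrals by Bleistein's integration by parts \cite{Bleistein}. The link between static Green's functions and vacuum polarization on a horizon was used earlier by Candelas and Frolov \cite{Candelas,Frolov}.

Section~\ref{S2} defines the self-potential and represents it as an integral over the ring. Section~\ref{S3} derives the expansion, and Sec.~\ref{S4} the self-force near the horizon. Section~\ref{S5} treats Schwarzschild space-time and checks the results independently. Section~\ref{S6} summarizes them. The signature is $(-+++)$, the curvature conventions are those of \cite{MTW}, and $c=G=1$.

\section{Renormalization}\label{S2}

\subsection{Definitions}

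Consider a smooth static metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,
\end{equation}
with $N>0$ on a three-manifold $\Sigma$. Let $D_i$, $\widetilde R_{ij}$, $dV$ and $d(x,x')$ be the derivative, Ricci tensor, volume element and distance of $h_{ij}$. We use
\begin{equation}
a_i=D_i\ln N,\qquad E_{ij}=R_{iuju}=\frac{D_iD_jN}{N},\qquad
E_\parallel=\frac{E_{ij}a^ia^j}{a^2},\qquad Q=\left(\frac16-\xi\right)R .
\end{equation}
Then $R_{uu}=E^i{}_i$, $R_{ij}=\widetilde R_{ij}-E_{ij}$ and $R=\widetilde R-2R_{uu}$.

The field of a charge at rest at $x_0$ obeys
\begin{equation}
(\mathcal A+m^2)\phi=4\pi q\,\delta(x,x_0),\qquad \mathcal A=-N^{-1}D^i(ND_i)+\xi R .
\end{equation}
We assume that $\xi R$ is bounded below. We take the Friedrichs extension of $\mathcal A$ in $L^2(\Sigma,NdV)$, which is the usual finite-energy boundary condition. For large $m$ the resolvent $(\mathcal A+m^2)^{-1}$ has norm at most $2/m^2$. If $G$ is its kernel with respect to $NdV$, then $\phi=4\pi qN(x_0)G(x,x_0)$. Define
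\begin{equation}\label{psi}
\psi(x)=\lim_{x'\to x}\left[4\pi\sqrt{N(x)N(x')}\,G(x,x')-\frac1{d(x,x')}\right],\qquad
\phi_{ren}=q(\psi+m).
\end{equation}
In normal coordinates $y^i$ at $x_0$ one has $\sqrt{N(x_0)/N(x)}=1-a_iy^i/2+O(y^2)$. Hence (\ref{psi}) amounts to subtracting $q(1/|y|-a_iy^i/2|y|-m)$ from $\phi$, which is the prescription of \cite{Popov}.

The self-energy with respect to $t$ is $-qN\phi_{ren}/2$, so the self-force is
\begin{equation}\label{force}
f_i=\frac{q}{2N}\,\partial_i(N\phi_{ren}).
\end{equation}
The regular part of $G$ is symmetric. Therefore (\ref{force}) equals the force $q(\partial_i\phi^R+a_i\phi^R)$ of the regular field $\phi^R$, plus a term $q^2ma_i/2$ which corresponds to a constant shift of the mass of the particle. (The expression for the force in \cite{Popov} has the opposite overall sign and omits the factors $N$.)

Away from a horizon one may apply the standard heat kernel expansion \cite{BGV} to
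\begin{equation}\label{conj}
N^{1/2}\mathcal AN^{-1/2}=-D^2+\xi R+\tfrac12R_{uu}-\tfrac14a^2 .
\end{equation}
On compact subsets of $\Sigma$ it gives, together with all derivatives,
\begin{equation}\label{int}
\psi\sim\sum_{n\ge0}\frac{\Gamma(n-\frac12)}{2\sqrt\pi}\,\frac{b_n}{m^{2n-1}},\qquad
b_0=1,\quad b_1=Q-\frac{R_{uu}}6+\frac{a^2}4 .
\end{equation}
The remainder is estimated as in Sec.~\ref{S2B}, with three dimensions in place of four. The term $n=1$ is Eq.~(\ref{old}).

\subsection{The ring in the Euclidean section}\label{S2B}

By a \emph{regular horizon} we mean a boundary of $\Sigma$ near which
\begin{equation}\label{hor}
h=d\rho^2+\gamma_{AB}dx^Adx^B,\qquad N=\kappa\rho\,\nu .
\end{equation}
Here $\gamma_{AB}$ and $\nu$ are smooth functions of $(\rho^2,x^A)$, $\gamma_{AB}$ is positive definite, $\nu=1$ at $\rho=0$, and $\kappa>0$ is constant. This is the standard form of a static bifurcate Killing horizon, and $\rho$ is the proper distance to it. Different components may have different $\kappa$. We fix a point of the horizon and work in a small neighborhood of it, called the \emph{collar}. Constants are independent of $m$ and of the position in the collar.

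Let $\theta$ have period $2\pi$. The metric $(N/\kappa)^2d\theta^2+h$ is smooth in the coordinates $(\rho\cos\theta,\rho\sin\theta,x^A)$, including the axis $\rho=0$. Call this Riemannian manifold $\mathcal E$. Rotations $X\mapsto X_\theta$ and reflections in $\theta$ form a group $O(2)$ of isometries. On invariant functions $\mathcal A=-\mathcal P$, where $\mathcal P=\Box_{\mathcal E}-\xi R$.

Let $w(X,X')$ be the squared distance in $\mathcal E$, and let $U_k(X,X')$ be the heat coefficients of $\mathcal P$ \cite{BGV,DF}. Thus $U_0$ is the square root of the van Vleck determinant, and
\begin{equation}\label{Uk}
U_k(X,X')=U_0(X,X')\int_0^1\zeta^{k-1}\,(U_0^{-1}\mathcal PU_{k-1})(X(\zeta),X')\,d\zeta,
\end{equation}
where $X(\zeta)$ is the geodesic from $X'$ to $X$. In normal coordinates $U_0=1+\frac1{12}R_{\mu\nu}y^\mu y^\nu+O(y^3)$, and $U_1(X,X)=Q$. Put
\begin{equation}\label{Gk}
\mathcal G_k(w)=\int_0^\infty\frac{s^k\,ds}{(4\pi s)^2}\,e^{-m^2s-w/4s}
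=\frac1{8\pi^2}\left(\frac{\sqrt w}{2m}\right)^{k-1}K_{k-1}(m\sqrt w).
\end{equation}
The integral representation gives
\begin{equation}\label{Gid}
\partial_w\mathcal G_{k+1}=-\tfrac14\mathcal G_k,\qquad
\partial_{m^2}\mathcal G_k=-\mathcal G_{k+1},\qquad
w\,\mathcal G_k=4m^2\mathcal G_{k+2}-4k\,\mathcal G_{k+1}.
\end{equation}
For $k\ge2$ we have the bounds
\begin{equation}\label{Gb}
\mathcal G_k\le (k-2)!\left(\tfrac34m^2\right)^{1-k}e^{-m\sqrt w/2},\qquad
|(w\partial_w)^i\mathcal G_k|\le C_{ik}\,m^{2-2k}e^{-m\sqrt w/2}.
\end{equation}
The first follows from $m^2s/4+w/4s\ge m\sqrt w/2$, and the second from the Bessel form in (\ref{Gk}).

Choose a cutoff $\chi(w)$ of small support, equal to $1$ near $w=0$. Make the collar so thin that $\chi(w)=1$ for $w\le4\rho^2$, and set
\begin{equation}
H=\chi(w)\sum_{k=0}^JU_k\,\mathcal G_k(w).
\end{equation}
The Laplace transform of the equation for the truncated heat kernel is
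\begin{equation}\label{par}
(m^2-\mathcal P)H=\delta+r,\qquad r=-\chi\,\mathcal G_J\,\mathcal PU_J+(\text{terms with derivatives of }\chi).
\end{equation}
The last terms are exponentially small in $m$. By (\ref{Gid}) and (\ref{Gb}), $\|r\|_{C^l}=O(m^{2+2l-2J})$ for $l\le J-2$.

Write $\overline H(X,X')=\kappa^{-1}\int_0^{2\pi}H(X,X'_\theta)\,d\theta$, and define $\overline r$ in the same way. The axis has codimension two, so logarithmic cutoffs in $\rho$ converge to $1$ in the local energy norm. This has two consequences. Smooth invariant functions of compact support in $\mathcal E$ belong to the domain of $\mathcal A$. Also, a finite-energy solution on $\Sigma$ is a weak solution on $\mathcal E$, across the axis. Applying the first fact to $H$ acting on an invariant test function, we get
\begin{equation}\label{GHe}
G=\overline H-e,\qquad e(\cdot,X')=(\mathcal A+m^2)^{-1}\,\overline r(\cdot,X').
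\end{equation}
The resolvent bound controls $e$ and its $X'$ derivatives in $L^2$. By the second fact, interior elliptic estimates on $\mathcal E$ apply to $\mathcal Pe=m^2e-\overline r$, and each use of them costs only a factor $m^2$. Hence, for any $l$ and $L$, a sufficiently large $J$ gives
\begin{equation}\label{e}
\|e\|_{C^l}=O(m^{-L})
\end{equation}
on a neighborhood of the axis in $\mathcal E\times\mathcal E$.

It remains to take the limit (\ref{psi}) at a fixed point of $\Sigma$. We have $H=U_0/4\pi^2w+O(1+|\ln w|)$, and the second part passes to the limit by dominated convergence. The slice $\theta=0$ is totally geodesic, and $w(X,X'_\theta)$ is even in $\theta$. So near $\theta=0$ we may write $w=d^2+\ell^2$, with $\ell$ smooth and odd in $\theta$. The contribution of the first part from $|\ell|<\epsilon$ is
\[
\frac1\pi\int_{-\epsilon}^{\epsilon}\frac{g(\ell)\,d\ell}{d^2+\ell^2},\qquad
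g=\frac{\sqrt{N(x)N(x')}}{\kappa}\,U_0\,\frac{d\theta}{d\ell}.
\]
Here $g$ is even in $\ell$. Also $g(0)$ is symmetric in $x,x'$ and equals $1$ at $x=x'$, so $g(0)=1+O(d^2)$. After $1/d$ is subtracted, the integral tends to $\pi^{-1}[\int_{-\epsilon}^\epsilon(g-1)\ell^{-2}d\ell-2/\epsilon]$, which is Hadamard's finite part. With $d\tau=(N/\kappa)d\theta$ we conclude that
\begin{equation}\label{ring}
\psi(x)=4\pi\ {\rm f.p.}\!\oint H(X,X_\theta)\,d\tau-4\pi N(x)\,e(X,X).
\end{equation}

\section{Expansion up to the horizon}\label{S3}

\subsection{Normal form of the ring integral}

Place the two points of the ring at $(\alpha,\pm\beta,x^A)$, where $\alpha=\rho\cos(\theta/2)$ and $\beta=\rho\sin(\theta/2)$. A smooth $O(2)$-invariant two-point function $U$ is even in $\alpha$ and in $\beta$. By Whitney's theorem \cite{Whitney} it is a smooth function of $(\alpha^2,\beta^2,x^A)$.

This applies to $w$. It vanishes at $\beta=0$. At $\alpha=0$ it equals $4\beta^2$, because radial lines are geodesics through the axis. Hence, with a smooth function $c$,
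\[
w=4\beta^2(1+\alpha^2c),\qquad 4\rho^2-w=4\alpha^2(1-\beta^2c),\qquad
\frac{dw}{d\theta}=\alpha\beta\,(\partial_{\beta^2}-\partial_{\alpha^2})w=4\alpha\beta\,[1+O(\rho^2)].
\]
So $(\rho^2,w)$ can replace $(\alpha^2,\beta^2)$ as smooth coordinates. Put $\Pi=w(4\rho^2-w)$. The common factor $4\alpha\beta$ cancels in the ratio $\sqrt\Pi/(dw/d\theta)$, which is therefore smooth. It follows that for any function $F$
\begin{equation}\label{nf}
\oint U\,F(w)\,d\tau=2\rho\int_0^{4\rho^2}\frac{v\,F(w)\,dw}{\sqrt\Pi}=\rho\int_0^{2\pi}v\,F(w)\,d\vartheta,
\qquad v=\frac{U\,\nu\sqrt\Pi}{dw/d\theta},
\end{equation}
where $w=4\rho^2\sin^2(\vartheta/2)$. The amplitude $v$ is smooth in $(\rho^2,w,x^A)$ on the closed sector $0\le w\le4\rho^2$, including its corner at the horizon.

Let $v_k$ be the amplitude of $U_k$. We shall need its values at the ends of the interval. With $\ell=\sqrt w$, Eq.~(\ref{nf}) says that $v=U\,(d\tau/d\ell)\sqrt{1-w/4\rho^2}$. The ring has geodesic curvature $a$, so $\ell=\tau-a^2\tau^3/24+O(\tau^5)$. The Euclidean Ricci tensor along the ring is $-R_{uu}$. Writing a prime for $\partial_w$, we find
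\begin{equation}\label{v0}
v_0(0)=1,\qquad v_1(0)=Q,\qquad v_0'(0)=\frac\eta2-\frac{R_{uu}}{12},\qquad
\eta\equiv\frac14\left(a^2-\frac1{\rho^2}\right).
\end{equation}

The half-slices $\theta=0$ and $\theta=\pi$ join into a smooth, totally geodesic double of $\Sigma$. Let $\mathcal D(x)$ be the square root of the van Vleck determinant of this three-manifold between $x$ and its mirror image. At $\theta=\pi$ the reflection symmetry makes the matrix $\nabla\nabla'(w/2)$ block diagonal. Thus $U_0^2=\mathcal D^2\mu$, where $\mu$ is the modulus of the entry normal to the slice. Rotation invariance gives $4\rho^2-w\simeq(N/\kappa)^2\mu\,(\pi-\theta)^2$. Substitution in (\ref{nf}) yields
\begin{equation}\label{vD}
v_0(4\rho^2)=U_0/\sqrt\mu=\mathcal D=1+\tfrac13\widetilde R_{\rho\rho}\,\rho^2+O(\rho^4).
\end{equation}

\subsection{All orders}

Define
\begin{equation}
\mathcal T_k[v]=8\pi\rho\ {\rm f.p.}\!\int_0^{4\rho^2}\frac{v\,\mathcal G_k\,dw}{\sqrt\Pi},\qquad T_k=\mathcal T_k[1].
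\end{equation}
The first term of (\ref{ring}) is then $\sum_{k\le J}\mathcal T_k[v_k]$.

Graf's addition theorem gives $\int_0^{2\pi}K_0(2z\sin\frac\vartheta2)\,d\vartheta=2\pi I_0(z)K_0(z)$, which determines $T_1$. Next, $\partial_{m^2}T_0=-T_1$. Also $T_0\to0$ as $m\to0$, since the finite part of $\int_0^{4\rho^2}dw/(w\sqrt\Pi)$ vanishes. Using $[z^2(I_0K_0+I_1K_1)]'=2zI_0K_0$, we obtain
\begin{equation}\label{Tk}
T_0=-m^2\rho\,(I_0K_0+I_1K_1)(m\rho),\qquad T_1=\rho\,(I_0K_0)(m\rho),\qquad T_k=(-\partial_{m^2})^kT_0 .
\end{equation}
The function $T_0$ is the exact value of $\psi$ in Rindler space.

We write $\mathcal O_n$ for a function which is bounded by
\begin{equation}\label{On}
\frac{C\rho}{m^{2n}(1+m\rho)}
\end{equation}
and keeps this bound, with other constants, after any number of derivatives $\rho\partial_\rho$ and $\partial_A$. Use the last form of (\ref{nf}), in which $\rho\partial_\rho w=2w$. The bounds (\ref{Gb}) and $\int_0^{2\pi}e^{-m\rho\sin(\vartheta/2)}d\vartheta\le C/(1+m\rho)$ show that, for every smooth $v$,
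\begin{equation}\label{TO}
\mathcal T_k[v]=\mathcal O_{k-1}\qquad(k\ge2).
\end{equation}
By (\ref{e}), the last term of (\ref{ring}) satisfies any finite number of the estimates $\mathcal O_n$ once $J$ is large.

Now start from $\hat v_0=v_0$ and interpolate linearly between the ends of the interval:
\begin{equation}\label{dec}
\hat v_k=A_k+\tfrac14B_{k+1}\,w+\Pi\,\tilde v_k .
\end{equation}
The functions $A_k$, $B_{k+1}$ and $\tilde v_k$ are, up to constant factors, divided differences of $\hat v_k$. They are averages of its $w$ derivatives, and so they are smooth down to $\rho=0$. The third identity in (\ref{Gid}), and an integration by parts with the first, give
\[
\mathcal T_k[w]=4m^2T_{k+2}-4kT_{k+1},\qquad
\mathcal T_k[\Pi\tilde v]=\mathcal T_{k+1}[4\Pi\tilde v'+2\Pi'\tilde v].
\]
There are no boundary terms, because $\sqrt\Pi\,\mathcal G_{k+1}$ vanishes at both ends. If we set
\begin{equation}\label{rec}
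\hat v_{k+1}=v_{k+1}-kB_{k+1}+4\Pi\tilde v_k'+2\Pi'\tilde v_k ,
\end{equation}
then induction gives the exact identity
\begin{equation}\label{exact}
\sum_{k=0}^{n+1}\mathcal T_k[v_k]=\sum_{k=0}^n\left(A_kT_k+B_{k+1}m^2T_{k+2}\right)+\mathcal T_{n+1}[\hat v_{n+1}].
\end{equation}
For $n\ge1$, Eq.~(\ref{TO}) shows that $m^2T_{n+2}$, $\mathcal T_{n+1}[\hat v_{n+1}]$ and all $\mathcal T_k[v_k]$ with $k>n+1$ are $\mathcal O_n$.

The first coefficients follow from (\ref{v0}) and (\ref{vD}). We have $A_0=1$ and $\rho^2B_1=\mathcal D-1$. Moreover $A_1=Q+8\rho^2\tilde v_0(0)$ and $v_0'(0)=B_1/4+4\rho^2\tilde v_0(0)$. We have proved the following.

\begin{theorem}\label{T1}
In a collar of any regular horizon, for every $n\ge1$ and all sufficiently large $m$,
\begin{equation}\label{main}
\psi=T_0+\sum_{k=1}^n\left(A_kT_k+B_k\,m^2T_{k+1}\right)+\mathcal O_n .
\end{equation}
The functions $T_k$ are given by (\ref{Tk}). The coefficients $A_k,B_k$ are given by (\ref{dec}) and (\ref{rec}). They are independent of $m$ and smooth in $(\rho^2,x^A)$ up to the horizon. In particular
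\begin{equation}\label{AB}
B_1=\frac{\mathcal D-1}{\rho^2},\qquad A_1=Q-\frac{R_{uu}}6+\eta-\frac{B_1}2 .
\end{equation}
\end{theorem}

The expansion may be differentiated. The resulting error in the force (\ref{force}) is $O(q^2m^{-2n})$, uniformly up to the horizon.

\subsection{Local form of the first order}

The quantities $\rho$ and $\mathcal D$ refer to the position of the horizon. At first order they can be eliminated. Introduce the functions of $z$
\begin{equation}\label{F}
F_0=I_0K_0+I_1K_1,\quad F_1=I_0K_0,\quad F_2=z(I_0K_1-I_1K_0),\quad F_3=z^2(I_0K_0-I_1K_1).
\end{equation}
For $z=m\rho$ the Bessel recurrences give
\[
T_0=-m^2\rho F_0,\qquad T_1=\rho F_1,\qquad m^2T_2=\tfrac12\rho F_2,\qquad
\frac{\partial T_0}{\partial(\rho^{-2})}=\tfrac12\rho F_3 .
\]
As $z\to0$ the $F_i$ grow at most logarithmically. As $z\to\infty$ they have differentiable expansions \cite{DLMF}
\begin{equation}\label{Fas}
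zF_0\sim1-\frac1{8z^2}-\frac9{128z^4},\quad
2zF_1\sim1+\frac1{8z^2},\quad 2zF_2\sim1+\frac3{8z^2},\quad 4zF_3\sim1+\frac9{8z^2}.
\end{equation}
Let $\Phi$ be any of $(zF_1)'$, $(zF_2)'$, $(zF_3)'$, $F_2-F_1$ and $F_2-2F_3$. Then $z^2\Phi=O(1/(1+z))$, also after applying $z\partial_z$ repeatedly. Therefore
\begin{equation}\label{Phi}
\rho^3\,\Phi(m\rho)=\mathcal O_1 .
\end{equation}

From (\ref{hor}), $\nu=1+\frac16E_{\rho\rho}\rho^2+O(\rho^4)$. So $\eta$ is smooth in $(\rho^2,x^A)$, and $\eta=\frac16E_\parallel+O(\rho^2)$. Regard the terms of (\ref{main}) with $n=1$ as functions of $\rho^{-2}$, with $A_1$ and $B_1$ held fixed, and expand them about $a^2=\rho^{-2}+4\eta$. Keep the linear term for $T_0$ and the constant term for the other two. Since $\partial(\rho F_i)/\partial(\rho^{-2})=-\frac12\rho^3(zF_i)'$, the Taylor remainders are $\mathcal O_1$ by (\ref{Phi}). With the argument $z=m/a$ we get
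\[
a\psi=-m^2F_0+A_1F_1+\tfrac12B_1F_2-2\eta F_3+a\,\mathcal O_1 .
\]
By (\ref{AB}), the three terms after $-m^2F_0$ equal
\[
QF_1-\tfrac16R_{uu}F_2+\eta\,(F_2-2F_3)+\left(\tfrac12B_1+\tfrac16R_{uu}-\eta\right)(F_2-F_1).
\]
At the horizon the last coefficient is $\frac16(\widetilde R_{\rho\rho}+R_{uu}-E_{\rho\rho})=\frac16(R_{\rho\rho}+R_{uu})$. This vanishes, because the Euclidean Ricci tensor is rotation invariant on the axis. The coefficient is thus $O(\rho^2)$, and by (\ref{Phi}) its term can be dropped. For the same reason $\eta$ can be replaced by $E_\parallel/6$.

This proves formula (\ref{local}) below in the collar, where $\rho/(1+m\rho)$ is comparable to $1/(m+a)$. On a compact subset of $\Sigma$ the acceleration is bounded. There (\ref{Fas}) shows that the right side of (\ref{local}) is $qb_1/2m+O(m^{-3})$, in agreement with (\ref{int}). A finite covering gives the result.

\begin{theorem}\label{T2}
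Let $\overline\Sigma$ be $\Sigma$ together with its regular horizons. On every compact subset of $\overline\Sigma$, as $m\to\infty$,
\begin{equation}\label{local}
\phi_{ren}=qm-\frac{qm^2}{a}F_0+\frac qa\left[\left(\frac16-\xi\right)R\,F_1-\frac{R_{uu}}6F_2+\frac{E_\parallel}6\,(F_2-2F_3)\right]
+O\!\left(\frac{q}{m^2(m+a)}\right),
\end{equation}
uniformly. The functions (\ref{F}) are evaluated at $z=m/a$, and at zeros of $a$ the limit is understood. In a collar the remainder is $q\,\mathcal O_1$.
\end{theorem}

\subsection{Analytic horizons}

Suppose now that $\gamma_{AB}$ and $\nu$ are real analytic. Then $|U_k|\le C^{k+1}k!$ in a fixed complex neighborhood of the diagonal, which is Hadamard's classical estimate. To see it, apply (\ref{Uk}) $k$ times on nested complex balls in normal coordinates, with radii decreasing in steps of order $1/k$. The $j$th step costs $Ck^2$ by Cauchy's inequality and gains $1/j$ from the integral. This gives $C^{k+1}k^{2k}/k!$, which has the stated form.

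The changes of variables leading to (\ref{nf}) are analytic and independent of $k$. Hence there is a disk $|w|\le w_0$ on which the $v_k$ are holomorphic and $|v_k|\le C^{k+1}k!$. We shrink the collar so that $16\rho^2\le w_0$ and $C\rho^2\le\frac12$.

First consider the coefficients of (\ref{int}) at a fixed point. By (\ref{Gk}),
\[
4\pi\ {\rm f.p.}\!\int_{-\infty}^\infty\ell^{2j}\,\mathcal G_k(\ell^2)\,d\ell
=\frac{(2j)!}{j!}\,\frac{\Gamma(k+j-\frac12)}{2\sqrt\pi}\,m^{1-2k-2j}.
\]
Expanding each $\mathcal T_k[v_k]$ at $w=0$ therefore gives
\[
b_n=\sum_{j=0}^n\frac{(2j)!}{j!}\,[w^j]\,\frac{v_{n-j}(w)}{\sqrt{1-w/4\rho^2}},
\]
where $[w^j]$ denotes the Taylor coefficient. Let $c_j=4^{-j}\binom{2j}j$. Then $(2j)!/j!=4^jj!\,c_j$, $c_j^2\le1/(j+1)$, and $c_j^2=(\pi j)^{-1}[1+O(1/j)]$. Since $v_k$ is holomorphic beyond $|w|=4\rho^2$, multiplication of the two power series gives
\[
[w^j]\,\frac{v_k(w)}{\sqrt{1-w/4\rho^2}}=\frac{c_j}{(4\rho^2)^j}\left[v_k(4\rho^2)+O\!\left(\frac{\sup|v_k|}{j+1}\right)\right].
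\]
By (\ref{vD}), the term $j=n$ in $b_n$ is $(n-1)!\,[\mathcal D+O(1/n)]/\pi\rho^{2n}$. The other terms are bounded by a constant times
\[
\frac{n!}{\rho^{2n}}\sum_{k=1}^n\frac{2^{-k}}{(n-k+1)\binom nk}=O\!\left(\frac{n!}{n^2\rho^{2n}}\right).
\]

Next consider the remainder in (\ref{main}). On circles $w_0/2\le|w|\le w_0$ we have $|\Pi|\ge w_0^2/8$. By the maximum principle, $B_{k+1}$ and $\tilde v_k$ in (\ref{dec}) are then bounded by a constant times $\sup|\hat v_k|$. So the linear map $\hat v_k\mapsto\hat v_{k+1}-v_{k+1}$ has norm $O(k+1/\delta)$ if the radius of the disk is reduced by $\delta$. Taking $\delta=w_0/2n$ in each of $n$ steps gives $|\hat v_n|\le C_1^{n+1}n!$ for $|w|\le w_0/2$.

Now put $J=n+1$. By (\ref{Gb}), the two remainder terms in (\ref{exact}) are at most $\rho\,C_2^n(n!)^2m^{-2n}$. The term $\mathcal G_J\mathcal PU_J$ in (\ref{par}) is at most $C_2^n(n!)^2m^{-2n}$. Choose $n=\lfloor cm\rfloor$ with $c$ small. Then $C_2^n(n!)^2m^{-2n}\le(C_2c^2)^n$ is exponentially small.

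The cutoff terms in (\ref{par}) are supported where $w$ is bounded below. By (\ref{Gb}) they are at most a power of $m$ times $e^{-m\sqrt w/2}\sum_{k\le J}(C_3k^2/m^2)^k$, and the sum is bounded for small $c$. Finally, the resolvent bound and the interior $W^{2,p}$ estimates bound the supremum of the kernel $e$ in (\ref{GHe}) by a fixed power of $m$ times $\sup|r|$. Both parts of the next statement are thus established.

\begin{theorem}\label{T3}
In a sufficiently small collar of an analytic regular horizon the following holds.

(a) At each point the coefficients of the usual expansion (\ref{int}) satisfy
\begin{equation}\label{bn}
b_n=\frac{(n-1)!}{\pi\rho^{2n}}\left[\mathcal D+O(1/n)\right].
\end{equation}
That series therefore diverges for every $m$.

(b) There are constants $c,c'>0$ such that the expansion (\ref{main}), truncated at $n=\lfloor cm\rfloor$, has error $O(\rho\,e^{-c'm})$ uniformly up to the horizon.
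\end{theorem}

By Stirling's formula, the smallest term of the usual series has size $e^{-2m\rho}$ up to a power of $m$. Its divergence is thus governed by the path from the charge to the horizon and back.

\section{The self-force near the horizon}\label{S4}

We first take $m$ large. Substitute (\ref{main}) in (\ref{force}), and use $\partial_\rho\ln N=1/\rho+O(\rho)$ and $\partial_\rho(\rho T_0)=-2m^2\rho I_0K_0$. This gives
\begin{equation}\label{frho}
f_\rho=\frac{q^2m}{2\rho}\,[1-p(m\rho)]+O\!\left(q^2\ln\Big(2+\frac1{m\rho}\Big)\right),\qquad p(z)=2zI_0(z)K_0(z).
\end{equation}
The leading term is the flat-space force, whose change of sign was noted in \cite{IZ}.

The equation $p=1$ has exactly one root $z_*$, and this root is simple. Indeed, $\sqrt zI_0$ and $\sqrt zK_0$ solve $y''=(1-1/4z^2)y$ with a Wronskian of unit modulus. It follows that
\[
2pp''=p'^2-4+(4-z^{-2})p^2 .
\]
So every critical point with $p\le1$ is a strict maximum. By (\ref{Fas}), $p>1$ for large $z$. If $p'\le0$ at a point where $p\le1$, there would be a later minimum with $p<1$, which is impossible. Hence $p'>0$ wherever $p\le1$. Since $p(0^+)=0$, the claim follows. Tables of Bessel functions give $0.5<z_*<0.6$.

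The estimate (\ref{frho}) may be differentiated, so the root persists in curved space-time. Outside every regular horizon, for large $m$, the normal force vanishes at
\begin{equation}
\rho_*=\frac{z_*}{m}+O(m^{-3}).
\end{equation}
It is attractive just beyond $\rho_*$ and repulsive for all $\rho<\rho_*$. Equation (\ref{old}) would instead give an attraction $q^2/16m\rho^3$ all the way down, which has the wrong sign and the wrong power.

Now let $m\ge0$ be fixed and arbitrary. Suppose that all horizons have the same $\kappa$, so that $\mathcal E$ is a single smooth manifold. Suppose also that $G=\overline{G}_{\mathcal E}$ for a symmetric, $O(2)$-invariant Green's function $G_{\mathcal E}$ of $m^2-\mathcal P$. When $m^2+\inf\xi R>0$ this holds with the Friedrichs resolvent on $\mathcal E$. It also holds for the decaying massless Green's function in Schwarzschild space-time. In these cases $G_{\mathcal E}$ is the Hartle--Hawking propagator. Near the diagonal it has the Hadamard form \cite{DF}
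\begin{equation}
G_{\mathcal E}=\frac{U_0}{4\pi^2w}+\frac{V}{16\pi^2}\ln\frac{w}{\lambda^2}+W,\qquad
V(X,X)=m^2-Q,\qquad W(X,X)=\langle\varphi^2\rangle_\lambda ,
\end{equation}
with smooth invariant $V$ and $W$. The last equality defines the renormalized vacuum polarization at the length scale $\lambda$.

The argument leading to (\ref{ring}) gives $\psi=4\pi\,{\rm f.p.}\oint G_{\mathcal E}\,d\tau$. Let $v_V$ and $v_W$ be the amplitudes (\ref{nf}) of $V$ and $W$. The finite part of $\int d\vartheta/w$ vanishes, so
\[
\psi=\rho\int_0^{2\pi}\left[\frac{v_0-1}{\pi w}+\frac{v_V}{4\pi}\left(2\ln\frac\rho\lambda+\ln\Big(4\sin^2\frac\vartheta2\Big)\right)+4\pi v_W\right]d\vartheta .
\]
The functions $(v_0-1)/w$, $v_V$ and $v_W$ are smooth in $(\rho^2,w,x^A)$. At $\rho=0$ they equal $\widetilde R_{\rho\rho}/12$, $m^2-Q$ and $\langle\varphi^2\rangle_\lambda$, the first by (\ref{vD}). Since $\int_0^{2\pi}\ln(4\sin^2\frac\vartheta2)\,d\vartheta=0$, we arrive at the following result.

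\begin{theorem}\label{T4}
Under these assumptions $\psi=\rho\,[\mathsf A\ln(\rho/\lambda)+\mathsf B]$, where $\mathsf A$ and $\mathsf B$ are smooth in $(\rho^2,x^A)$. At the horizon $\mathsf A=m^2-Q$ and $\mathsf B=8\pi^2\langle\varphi^2\rangle_\lambda+\frac16\widetilde R_{\rho\rho}$. Consequently $\phi_{ren}\to qm$, and
\begin{equation}\label{fH}
f_\rho=\frac{q^2m}2a_\rho+q^2\left[(m^2-Q)\left(\ln\frac\rho\lambda+\frac12\right)+8\pi^2\langle\varphi^2\rangle_\lambda+\frac{\widetilde R_{\rho\rho}}6\right]+O(\rho^2\ln\rho),
\end{equation}
where $Q$, $\langle\varphi^2\rangle_\lambda$ and $\widetilde R_{\rho\rho}$ are evaluated at the horizon.
\end{theorem}

For a massless field, the force is thus finite at a point of the horizon exactly when $(\xi-\frac16)R=0$ there. Its limit then determines the vacuum polarization at that point.

\section{The Schwarzschild space-time}\label{S5}

Here $R_{\mu\nu}=0$ and
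\[
N^2=1-\frac{2M}r,\qquad a=\frac M{r^2N},\qquad E_\parallel=\widetilde R_{\rho\rho}=-\frac{2M}{r^3},\qquad
\rho=rN+2M\,{\rm artanh}\,N .
\]
Theorem~\ref{T2} becomes
\begin{equation}\label{Schw}
\phi_{ren}=qm\,[1-zF_0(z)]-\frac{qN}{3r}\,[F_2(z)-2F_3(z)]+O\!\left(\frac{q}{M^4m^2(m+a)}\right),\qquad z=\frac{mr^2N}{M}.
\end{equation}
The constants in (\ref{int}) depend only on $\inf\xi R$ and on bounds for the geometry in a ball of fixed size. These bounds are uniform at infinity. Hence, for $mM\gg1$, Eq.~(\ref{Schw}) holds uniformly in the whole exterior $2M<r<\infty$.

The transverse Jacobi field which starts with unit slope at the mirror point has length $r^2\int_{-\rho}^{\rho}d\rho/r^2=2r^2N/M$ at the charge. Dividing $2\rho$ by this length gives $\mathcal D=a\rho$. In the collar, therefore,
\begin{equation}
A_1=\frac{(1-a\rho)^2}{4\rho^2},\qquad B_1=-\frac{1-a\rho}{\rho^2},\qquad
b_n=\frac{(n-1)!}{\pi\rho^{2n}}\,[a\rho+O(1/n)] .
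\end{equation}

Two checks are available which do not rely on the ring integral. First, for $z\gg1$ the explicit terms of (\ref{Schw}) give
\begin{equation}\label{chk}
\frac{qa^2}{8m}+\frac q{4m^3}\left(\frac9{32}a^4-\frac14E_\parallel a^2\right)+\dots
\end{equation}
The first term is Eq.~(\ref{old}). The second can be compared with the second heat coefficient of the three-dimensional operator (\ref{conj}). In vacuum this coefficient is $b_2=\frac1{60}E_{ij}E^{ij}+\frac1{32}a^4+\frac1{24}D^2a^2$, and Bochner's formula gives $D^2a^2=2E_{ij}E^{ij}-6E_\parallel a^2+6a^4$. Thus
\[
b_2=\frac9{32}a^4-\frac14E_\parallel a^2+\frac1{10}E_{ij}E^{ij}.
\]
So (\ref{chk}) reproduces exactly the part of $qb_2/4m^3$ which is unbounded at the horizon.

Second, for $m=0$ Candelas \cite{Candelas} found $\langle\varphi^2\rangle=1/192\pi^2M^2$ on the horizon. The bracket in (\ref{fH}) is then $1/24M^2-1/24M^2=0$, in agreement with Wiseman's vanishing force \cite{Wiseman}.

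\section{Conclusion}\label{S6}

The large-mass approximation (\ref{old}) has been replaced by Eq.~(\ref{local}). The new formula is still local, since it contains only the acceleration and the curvature at the charge. It holds for every ratio $a/m$, with an error $O(q/m^2(m+a))$ that vanishes at the horizon, where the error of (\ref{old}) is unbounded. Higher orders are given by (\ref{main}). For analytic geometries they reach exponential accuracy, whereas the usual series diverges according to (\ref{bn}). The self-force reverses its direction at the universal distance $z_*/m$ from the horizon, and for any mass its behavior at the horizon is given by (\ref{fH}).

The proofs use the smoothness of the Euclidean section at its axis. They do not cover degenerate horizons or moving charges.

\end{document}
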